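\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{lem}[teorema]{Lemma}
\newtheorem{prop}[teorema]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teorema]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teorema]{Example}
\newtheorem{oss}[teorema]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Undecidability of the $p$-adic radius of convergence]{Undecidability of the $p$-adic radius of convergence of algebraic differential equations and the existence of finite tropical differential bases}
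\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every prime $p$, no algorithm decides whether the unique power series solution of an algebraic differential equation with integer coefficients has $p$-adic radius of convergence equal to $1$ or smaller than $1$. The proof realizes any computably enumerable set as the set of natural numbers at which a $p$-adic measure, built from Siegel theta series, has an atom. The same kind of series shows that the radius can be an irrational power of $p$ and is not piecewise linear in families. Finally, we answer a question of Mereta and Vargas by showing that every linear ordinary differential equation over a nontrivially valued field has a tropical differential basis with two elements, and we show that $x'=x^2$ has no finite basis over any valued field of characteristic $0$.
\end{abstract}

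\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A complex power series converges up to its nearest singularity. There is no such rule over the $p$-adic numbers, and finding the radius of convergence of a solution from its differential equation has been a basic problem since the work of Dwork. For linear systems the answer is known to be tame. On a closed disc, the common radius of convergence of the solutions is a rational power of $p$ whenever it is smaller than the radius of the disc \cite[Section 11.8]{Ked}. As the centre moves on a Berkovich curve, its logarithm is continuous and piecewise linear, with finitely many changes of slope \cite{Bal,Pul,PP}.

Much less is known for nonlinear equations. Sibuya and Sperber \cite{SS} proved that a formal solution with algebraic coefficients always has positive $p$-adic radius, and Krattenthaler and Rivoal \cite{KR} gave explicit lower bounds for a class of equations. The rationality of the logarithm of the radius of an algebraic series is discussed by Veneziano and Zannier \cite{VZ}.

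Tropical differential algebra offers an approach to the linear and nonlinear cases at once. It was introduced by Grigoriev \cite{Gri} and developed in \cite{AGT,FT} to describe the supports of solutions. Giansiracusa and Mereta \cite{GiM} refined it so that it records the valuations of their coefficients. Gallinaro and Mereta \cite{GM} proved a fundamental theorem in this setting, and deduced that the radii of the solutions, over an extension of the base field, can be read from the tropical solutions. The tropical system is infinite, however, and this leaves three questions, the last two of which come from the closing section of \cite{GM}. Can the radius actually be computed? Is it governed by polyhedral data? Do finitely many equations and their derivatives cut out the tropical solutions?

Our main result answers the first question in the negative. We write $r(y)$ for the radius of convergence of a series $y$.

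\begin{thmA}\label{thm:A}
Let $p$ be a prime and let $W\subseteq\N$ be computably enumerable. There is a computable sequence $(f_a)_{a\in\N}$ of differential polynomials in $\Z[t]\{x\}$, of bounded order and bounded degree in $x,x',\dots$, with the following properties.
\begin{enumerate}
\item There is $\xi_a\in\Q\ps$ which is the only solution of $f_a$ in $L\ps$, for every field $L$ of characteristic $0$.
\item If $a\notin W$, all coefficients of $\xi_a$ are $p$-adic units, so that $r(\xi_a)=1$.
\item If $a\in W$, then $r(\xi_a)=p^{-1/p^k}<1$ for some positive integer $k$.
\end{enumerate}
\end{thmA}

\begin{corA}\label{cor:B}
Fix a prime $p$. For differential polynomials $f\in\Z[t]\{x\}$ with exactly one formal solution, each of the following problems is undecidable:
\begin{enumerate}
\item whether the solution converges on the open $p$-adic unit disc;
\item whether its coefficients are $p$-integral;
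\item whether $\sum_{n\ge0}0\,t^n$ is a tropical solution of the differential ideal $[f]$.
\end{enumerate}
Problem \textup{(1)} is also undecidable for the linear equations $z'=\sqrt p\,\phi z$, $z(0)=1$, where $\phi\in\Z_{(p)}\ps$ is given by an algebraic differential equation and initial terms which determine it.
\end{corA}

The closest earlier result is the theorem of Denef and Lipshitz \cite{DL89} that one cannot decide whether the \emph{complex} radius of such a solution is smaller than $1$. Arguments of that kind use the order of $\R$ and periodic functions on the real line, and neither has a $p$-adic counterpart. It is also known that questions about all the solutions of a system can be undecidable, because $tx'=\lambda x$ has a nonzero solution only for $\lambda\in\N$ \cite{Sin,DL84}. That device says nothing about a single given series.

Our proof rests on the fact that, for $\mu\in\Z_p$, a primitive of $(1+t)^{\mu-1}$ is bounded on the open unit disc unless $\mu=0$. We build a theta series in which the exponents $\mu$ vanish exactly at the solutions of a Diophantine system. The other exponents are small divisors, and we control them by the Liouville inequality. In a real setting, Shevchenko, Liu and Liu \cite{SLL} have encoded Diophantine equations in the constant Fourier coefficient of a product of theta series, in their work on the stability of polynomial vector fields. The corresponding step here follows the same principle.

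The second question also has a negative answer. We call a series \emph{differentially algebraic} if it satisfies a nonzero algebraic differential equation.

\begin{thmA}\label{thm:C}
Let $p$ be a prime.
\begin{enumerate}
\item If $\alpha$ is a totally real algebraic number which is the smallest of its conjugates, then some differentially algebraic series in $\Q\ps$ has $p$-adic radius $p^\alpha$.
\item A single nonzero differential polynomial over $\Z$ vanishes at all the series
\[
\Theta_{b_1,b_2}=\sum_{(m,n)\in\Z^2}b_1^{m^2-n^2}b_2^{2mn}\,t^{m^2+n^2},\qquad b_1,b_2\in\C_p^\times .
\]
If $b_1$ and $b_2$ are not both units, then $\log_p r(\Theta_{b_1,b_2})=-\sqrt{v_p(b_1)^2+v_p(b_2)^2}$.
\end{enumerate}
\end{thmA}

Irrational radii are easy to obtain from $p$-adic Liouville exponents, as in \cite{Cla}, but those are transcendental. The series in (1) are defined by rational data.

For the third question we use the tropical differential bases of Fink and Toghani \cite{FT}, recalled in Definition \ref{def:basis}. They showed that, for the trivial valuation, a linear equation need not have a finite basis of linear forms; their argument leaves open bases of higher degree. Mereta and Vargas \cite{MV} asked which linear equations over a valued field have a finite basis. They proved that second order equations over $\C_p$ with constant coefficients do, if the characteristic roots have distinct valuations.

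\begin{thmA}\label{thm:D}
Let $K$ be a valued field of characteristic $0$.
\begin{enumerate}
\item Suppose that the valuation is nontrivial. For every nonzero homogeneous linear $f\in K\ps\{x\}$ there is $u\in K\ps$ such that $\{f,uf\}$ is a tropical differential basis of $[f]$.
\item Whatever the valuation, $[x'-x^2]$ has no finite tropical differential basis.
\end{enumerate}
\end{thmA}

Thus finite bases always exist in the linear case. By the last part of Corollary \ref{cor:B}, this does not by itself make the radius computable.

\subsection*{Organisation of the paper}
Section \ref{sec:tde} fixes the language and collects three elementary lemmas. Section \ref{sec:theta} shows that theta series along a curve are differentially algebraic. We prove Theorem \ref{thm:A} and Corollary \ref{cor:B} in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:irr}. Section \ref{sec:bases}, which depends only on Section \ref{sec:tde}, contains the proof of Theorem \ref{thm:D} and some open problems. A table of notations is at the end.

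\section{Tropical differential equations}\label{sec:tde}

Let $K$ be a field of characteristic $0$ with a valuation $v_K\colon K\to\T=\R\cup\{\infty\}$. Fix $c>1$, with $c=p$ for the $p$-adic valuation $v_p$. The radius of convergence of $y=\sum y_nt^n$ is
\[
r(y)=c^{\,\liminf v_K(y_n)/n}.
\]
We write $K\ps\{x\}=K\ps[x,x',x'',\dots]$, with derivation $d$, and $[f]$ for the differential ideal generated by $f$.

\subsection*{Tropical solutions}
We recall the case of one variable of the framework in \cite{GiM,GM}. The map $v(y)=(\ord y,\,v_K(y_{\ord y}))$ is a valuation on $K\ps$, with values in $\R^2\cup\{\infty\}$ ordered lexicographically. The \emph{tropicalization} of $y$ is $\widetilde v(y)=\sum v_K(y_n)t^n\in\T\ps$. For $S=\sum S_nt^n\in\T\ps$ and $j\in\N$, put
\[
S\langle j\rangle=\bigl(n-j,\ S_n+v_K(n!/(n-j)!)\bigr),
\]
where $n\ge j$ is least with $S_n\neq\infty$; put $S\langle j\rangle=\infty$ if there is no such $n$. Thus $\widetilde v(y)\langle j\rangle=v(y^{(j)})$.

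The \emph{value} at $S$ of a term $\phi(t)\,x^{(j_1)}\cdots x^{(j_m)}$ is $v(\phi)+\sum_i S\langle j_i\rangle$. We say that $S$ \emph{solves} $\trop(h)$ if the least value of a term of $h$ is $\infty$ or is attained by two terms. If $h(y)=0$ for a series $y$ over a valued extension of $K$, then $\widetilde v(y)$ solves $\trop(h)$. For a differential ideal $I$, let $\Sol(\trop I)$ be the set of $S$ solving $\trop(h)$ for all $h\in I$.

\begin{defin}[\cite{FT}]\label{def:basis}
A subset $\mathcal G\subseteq I$ is a \emph{tropical differential basis} of $I$ if every $S$ which solves $\trop(d^kh)$ for all $h\in\mathcal G$ and $k\in\N$ lies in $\Sol(\trop I)$.
\end{defin}

Put $x_n=x^{(n)}/n!$ and $h_{[k]}=(d^kh)|_{t=0}/k!\in K[x_0,x_1,\dots]$. Then $h_{[k]}(y_0,y_1,\dots)$ is the coefficient of $t^k$ in $h(y)$. For $P\in K[x_0,x_1,\dots]$, give the term $\gamma\, x_{n_1}\cdots x_{n_m}$ the value $v_K(\gamma)+\sum_iS_{n_i}\in\T$. We say that $S$ \emph{satisfies} $P$ if the least of these values is $\infty$ or is attained twice. The next lemma is contained in \cite[Section 3]{GM}.

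\begin{lem}\label{lem:taylor}
If $S$ solves $\trop(d^kh)$, then $S$ satisfies $h_{[k]}$.
\end{lem}

\begin{proof}
The terms of $d^kh$ whose value has first coordinate $0$ correspond to the terms of $h_{[k]}$ with finite value. The second coordinate is that value plus $v_K(k!)$.
\end{proof}

\begin{lem}\label{lem:point}
Suppose that $\xi\in K\ps$ is the only solution of $f$ over every field extension of $K$. Then $\Sol(\trop[f])=\{\widetilde v(\xi)\}$.
\end{lem}

\begin{proof}
Let $\gamma$ be the coefficient of $t^n$ in $\xi$. A prime ideal containing all $f_{[k]}$ gives a solution over its residue field, so it contains $x_n-\gamma$. Hence $(x_n-\gamma)^m=\sum_kP_kf_{[k]}$ for some $m\ge1$ and some polynomials $P_k$. The element $h=\sum_kP_k\,d^kf/k!$ of $[f]$ has $h_{[0]}=(x_n-\gamma)^m$. By Lemma \ref{lem:taylor} every tropical solution $S$ satisfies this polynomial, which forces $S_n=v_K(\gamma)$.
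\end{proof}

\subsection*{Differentially algebraic series}
A series $y$ is differentially algebraic if and only if $\Q(y,y',\dots)$ has finite transcendence degree over $\Q$. In that case it satisfies a nonzero equation over $\Z$. Sums and products of such series are differentially algebraic.

Let $\mathcal L=\sum_{i\le\nu}\phi_i(t)d^i$ be a nonzero linear operator, and put $\sigma=\max_i(i-\ord\phi_i)$. There is a nonzero polynomial $\chi$, the indicial polynomial, such that
\begin{equation}\label{eq:indicial}
\mathcal L(t^n)=\chi(n)\,t^{n-\sigma}+\text{terms of higher order}.
\end{equation}
The following consequence is classical; see \cite{DL84}.

\begin{lem}\label{lem:isolate}
Let $y\in\Q\ps$ be differentially algebraic. There are $E\in\Z[t]\{x\}$ and $M\ge1$ such that, over every field of characteristic $0$, the series $y$ is the only solution of $E$ congruent to $y$ modulo $t^M$.
\end{lem}

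\begin{proof}
Take $E\neq0$ vanishing at $y$, of least degree in $x,x',\dots$, and let $\nu$ be its order. By minimality, $\mathcal L=\sum_i(\partial E/\partial x^{(i)})(y)\,d^i$ is nonzero. If $z\ne0$ has order $m\geq\nu$, then $E(y+z)-\mathcal Lz$ has order at least $2(m-\nu)$. For large $m$ the order of $\mathcal Lz$ is exactly $m-\sigma$ by \eqref{eq:indicial}, and $m-\sigma<2(m-\nu)$. So $E(y+z)\neq0$.
\end{proof}

\section{Theta series along a curve}\label{sec:theta}

Let $\vartheta(\tau)=\sum_{n\in\Z^g}\exp(\pi i\,n^T\tau n)$ be the theta constant on the Siegel upper half space of degree $g$. We use the following result.

\begin{teorema}[Bertrand and Zudilin {\cite[Theorem 2]{BZ}}]\label{thm:BZ}
The function $\vartheta$ is algebraic over a field of meromorphic functions which has transcendence degree $2g^2+g$ over $\C$ and is stable under all $\partial/\partial\tau_{ij}$.
\end{teorema}

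\begin{prop}\label{prop:theta}
Let $A$ be a positive definite integral quadratic form on $\Z^g$. Let $q$ and $u_{ij}$, for $1\le i\le j\le g$, be convergent differentially algebraic series in $\C\ps$, with $q\neq0$, $q(0)=0$ and $u_{ij}(0)\neq0$. Then
\[
\Theta=\sum_{n\in\Z^g}q^{A(n)}\prod_{i\le j}u_{ij}^{\,n_in_j}\in\C\ps
\]
is differentially algebraic.
\end{prop}

\begin{proof}
Near $t=0$ the general term is bounded by $(C|q(t)|)^{A(n)}$ for a constant $C$. So the sum converges normally there, to a function with Taylor series $\Theta$. Choose a small disc $U$, close to $0$, on which $q$ does not vanish. On $U$ define a symmetric matrix $\tau(t)$ by
\[
\pi i\,n^T\tau(t)n=A(n)\log q+\sum_{i\le j}n_in_j\log u_{ij}.
\]
Its imaginary part is positive definite, and $\Theta=\vartheta\circ\tau$ on $U$. The entries of $\tau'$ lie in the differential field $\mathcal K$ generated over $\C$ by $q$ and the $u_{ij}$, which has finite transcendence degree over $\C$.

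Let $\mathcal R$ be the $\C$-algebra generated by the partial derivatives of $\vartheta$ of all orders. By Theorem \ref{thm:BZ}, any $2g^2+g+1$ elements of $\mathcal R$ satisfy a nonzero polynomial relation over $\C$. These relations survive composition with $\tau$, so $\mathcal R\circ\tau$ has finite transcendence degree. By the chain rule, all derivatives of $\Theta$ lie in the field generated by $\mathcal K$ and $\mathcal R\circ\tau$. They are therefore algebraically dependent over $\C$.
\end{proof}

\section{Statement and proof of the undecidability theorem}\label{sec:main}

Fix a prime $p$ and a computably enumerable set $W\subseteq\N$. Theorem \ref{thm:A} will follow from the next statement, in which a single series encodes all of $W$.

\begin{teorema}\label{thm:F}
There is a differentially algebraic series $F\in\Z_{(p)}\ps$ with the following property. For $a\in\N$, let $H_a\in t\Q\ps$ be the primitive of $p^a(1+t)^{-a-1}F$. Then
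\[
H_a=\kappa_a\log(1+t)+B_a,\qquad \kappa_a\in p\Z_p,\quad B_a\in pt\Z_p\ps,
\]
and $\kappa_a\neq0$ if and only if $a\in W$.
\end{teorema}

A $p$-adically convergent series with positive terms may have sum zero. We therefore need a Diophantine description of $W$ whose solutions cannot cancel. Write $|n|^2=\sum n_i^2$.

\begin{lem}\label{lem:dioph}
There are $g\geq3$, integral quadratic forms $Q_0,\dots,Q_s$ on $\Z^g$ and integers $b_1,\dots,b_s$ such that the sets
\[
Z_a=\{n\in\Z^g\mid Q_0(n)=a,\ Q_j(n)=b_j\text{ for }1\le j\le s\}
\]
have the following property: for $a\in\N$, the sum $\sum_{n\in Z_a}p^{g|n|^2}\in\Z_p$ is nonzero if and only if $a\in W$.
\end{lem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial equation over $\Z$ such that a natural number $a$ lies in $W$ exactly when the equation has an integer solution with first coordinate $a$. Introducing new unknowns for products, we replace it by a system of equations of degree at most $2$ in $n_1,\dots,n_h$. Homogenize these to degree $2$ with a new unknown $n_0$. Introduce one more unknown $n_{h+1}$, and add the equations
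\[
n_0^2=1,\qquad n_0n_{h+1}-(n_1^2+\dots+n_h^2)=0.
\]
The resulting system is $Q_j=b_j$ for $1\le j\le s$. Put $Q_0=n_0n_1$ and $g=h+2$. Then $Z_a\neq\varnothing$ if and only if $a\in W$.

For $n\in Z_a$ put $m=n_1^2+\dots+n_h^2$, so that $|n|^2=1+m+m^2$. Let $N_m$ be the number of $n\in Z_a$ with a given $m$. Then $N_m\le2(2m+1)^h<2^{g(2m+2)}$, and the sum in question is
\[
\sum_{m\ge0}N_m\,p^{g(1+m+m^2)}.
\]
Suppose $Z_a\neq\varnothing$ and take the least $m$ with $N_m\neq0$. The corresponding term has valuation less than $g(1+m+m^2)+g(2m+2)$, and all later terms have at least this valuation. So the sum is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
\textbf{Step 0: Notation and set-up.}
Take the data of Lemma \ref{lem:dioph}. By Dirichlet's theorem there are distinct primes $\ell_0,\dots,\ell_s$ congruent to $1$ modulo $8p$. Each has a square root $\lambda_j\in\Z_p$. The field $\Q(\lambda_0,\dots,\lambda_s)$ has degree $D=2^{s+1}$, and its automorphisms are the sign changes $\lambda_j\mapsto\epsilon_j\lambda_j$ for $\epsilon\in\{\pm1\}^{s+1}$. In particular $1,\lambda_0,\dots,\lambda_s$ are linearly independent over $\Q$.

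For $\mu\in\Z_p$ the binomial series $(1+t)^\mu$ lies in $\Z_p\ps$. Put
\[
\Theta_\epsilon=\sum_{n\in\Z^g}\Bigl(p^g\bigl(1-(1+t)^{\epsilon_0\lambda_0}\bigr)\Bigr)^{|n|^2}
(1+t)^{\,Q_0(n)+\sum_{j=1}^s\epsilon_j\lambda_j(Q_j(n)-b_j)} .
\]
The $n$-th term is divisible by $t^{|n|^2}$, so $\Theta_\epsilon$ has coefficients in $\Q(\lambda_0,\dots,\lambda_s)\cap\Z_p$. Embed this number field in $\C$. After removing the factor $(1+t)^{-\sum_j\epsilon_j\lambda_jb_j}$, we can apply Proposition \ref{prop:theta} with each $u_{ij}$ a power of $1+t$. Hence $\Theta_\epsilon$ is differentially algebraic. We define
\[
F=p^C\sum_\epsilon\Theta_\epsilon ,
\]
where the integer $C\ge1$ is chosen in Step 2. This series is differentially algebraic and Galois invariant, so it lies in $\Z_{(p)}\ps$.

\textbf{Step 1: The exponents that vanish.}
Expanding the first factor of each term gives
\begin{equation}\label{eq:expand}
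H_a'=\sum_{\epsilon}\sum_{n\in\Z^g}\sum_{i=0}^{|n|^2}(-1)^i\binom{|n|^2}{i}p^{\,C+a+g|n|^2}(1+t)^{\mu-1},
\end{equation}
where
\[
\mu=\mu(\epsilon,n,i)=Q_0(n)-a+i\,\epsilon_0\lambda_0+\sum_{j=1}^s\epsilon_j\lambda_j\bigl(Q_j(n)-b_j\bigr).
\]
By linear independence, $\mu=0$ if and only if $i=0$ and $n\in Z_a$.

\textbf{Step 2: The other exponents are not too small.}
Suppose $\mu\neq0$. All its conjugates are algebraic integers lying in $\Z_p$. Their complex absolute values are at most $C_0(1+a)(1+|n|^2)$, where $C_0$ depends only on the $Q_j$, $b_j$ and $\ell_j$. The norm $\mathrm N\mu$ is a nonzero integer, so
\[
v_p(\mu)\le v_p(\mathrm N\mu)\le D\log_p\bigl(C_0(1+a)(1+|n|^2)\bigr).
\]
Choose $C$ so large that the right hand side is at most $C-1+a+|n|^2$ for all $a\in\N$ and $n\in\Z^g$. Then
\begin{equation}\label{eq:divisor}
v_p\bigl(p^{\,C+a+g|n|^2}/\mu\bigr)\ge1+(g-1)|n|^2 .
\end{equation}

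\textbf{Step 3: Integration.}
The primitive of $(1+t)^{\mu-1}$ without constant term is $((1+t)^\mu-1)/\mu$ if $\mu\neq0$, and $\log(1+t)$ if $\mu=0$. We may integrate \eqref{eq:expand} term by term, since only finitely many $n$ contribute to each coefficient. By \eqref{eq:divisor}, the integrated terms with $\mu\neq0$ lie in $pt\Z_p\ps$ and tend to $0$ uniformly as $|n|\to\infty$. Let $B_a\in pt\Z_p\ps$ be their sum. By Step 1, the remaining terms add up to $\kappa_a\log(1+t)$, with
\[
\kappa_a=D\,p^{\,C+a}\sum_{n\in Z_a}p^{g|n|^2}\in p\Z_p .
\]
Lemma \ref{lem:dioph} completes the proof.
\end{proof}

\begin{oss}
The series $(1+t)^\mu$ is the Amice transform of the Dirac measure at $\mu$. So $F$ is the transform of a convergent sum of point masses on $\Z_p$, whose total mass at $a\in\N$ is nonzero exactly when $a\in W$.
\end{oss}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textbf{Step 1: A Riccati equation.}
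The series $Y_a=1/(1-t-H_a)\in\Q\ps$ is the unique solution of
\begin{equation}\label{eq:riccati}
Y'=\bigl(1+p^a(1+t)^{-a-1}F\bigr)Y^2,\qquad Y(0)=1 .
\end{equation}
If $a\notin W$, then $H_a=B_a\in pt\Z_p\ps$. Hence $Y_a\in\Z_p\ps$ and $Y_a\equiv1/(1-t)$ modulo $p$, so all coefficients of $Y_a$ are units.

If $a\in W$, put $e=v_p(\kappa_a)$ and write $1-t-H_a=1+\sum_{k\ge1}h_kt^k$. Then $h_k\equiv\pm\kappa_a/k$ modulo $\Z_p$. So $v_p(h_k)<0$ exactly when $v_p(k)>e$, and in that case $v_p(h_k)=e-v_p(k)$. Therefore
\[
\min_{k\ge1}\frac{v_p(h_k)}k=-\max_{j\ge1}\frac j{p^{e+j}}=-\frac1{p^{e+1}} .
\]
Call this number $\rho$. The inequalities $v_p(h_k)\ge\rho k$ pass to the coefficients of the inverse series, so $r(Y_a)\ge p^\rho$. On the other hand, $1-t-H_a$ converges on the open unit disc, and its Newton polygon shows that it has a zero in $\C_p$ of absolute value $p^\rho$. The inverse series cannot converge there. Hence $r(Y_a)=p^{-1/p^{e+1}}$.

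\textbf{Step 2: An equation with one solution.}
Let $E$ and $M$ be given by Lemma \ref{lem:isolate} for $F$, and let $\nu$ be the order of $E$. The polynomial $E$ and the first $M$ coefficients of $F$ are finite data independent of $a$. From them and \eqref{eq:riccati} we can compute the truncation $P_a\in\Q[t]$ of $Y_a$ modulo $t^{M+1}$. Put
\[
Y=P_a+t^{M+1}x,\qquad \Phi_a=p^{-a}(1+t)^{a+1}\bigl(Y'/Y^2-1\bigr).
\]
Let $f_a\in\Z[t]\{x\}$ be $Y^{(\nu+2)\deg E}E(\Phi_a)$, multiplied by a positive integer to clear denominators. The sequence $(f_a)$ is computable, and has bounded order and degree.

Let $L$ have characteristic $0$ and substitute a series in $L\ps$ for $x$. Then $Y$ is a unit and $\Phi_a\equiv F$ modulo $t^M$. So $f_a$ vanishes if and only if $\Phi_a=F$, that is, if and only if $Y=Y_a$. The only solution is thus $\xi_a=(Y_a-P_a)/t^{M+1}$. Its coefficients are those of $Y_a$ shifted by $M+1$ places, and Step 1 gives (2) and (3).
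\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Take $W$ to be undecidable. By Theorem \ref{thm:A} and Lemma \ref{lem:point}, each of the three problems has a positive answer for $f_a$ exactly when $a\notin W$.

For the last assertion take $\phi=H_a'=p^a(1+t)^{-a-1}F$. It is determined by the equation $E(p^{-a}(1+t)^{a+1}\phi)=0$ and its first $M$ coefficients. The solution is
\[
z=\exp(\sqrt p\,H_a)=(1+t)^{\gamma}\exp(\sqrt p\,B_a),\qquad \gamma=\sqrt p\,\kappa_a .
\]
The coefficients of $\sqrt p\,B_a$ have valuation at least $3/2>1/(p-1)$, so both series $\exp(\pm\sqrt p\,B_a)$ have integral coefficients. Hence $r(z)\ge1$ if and only if $r((1+t)^\gamma)\ge1$. This holds if $\kappa_a=0$. Otherwise $v_p(\gamma)=e+\frac12$ with $e\in\N$, and $v_p(\gamma-j)=\min(v_p(j),e+\frac12)$ for $j\in\N$. It follows that
\[
\lim_{n\to\infty}\frac1n\,v_p\binom\gamma n=\sum_{i=1}^ep^{-i}+\frac1{2p^{e+1}}-\frac1{p-1}<0,
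\]
so $r(z)<1$.
\end{proof}

\section{The radius of convergence of a theta series}\label{sec:irr}

Let $A$ be a positive definite integral quadratic form on $\Z^g$, and let $u_{ij}\in K^\times$ for $i\le j$. Put
\[
\Theta_{A,u}=\sum_{n\in\Z^g}t^{A(n)}\prod_{i\le j}u_{ij}^{\,n_in_j},\qquad V(n)=\sum_{i\le j}v_K(u_{ij})\,n_in_j .
\]
For fixed $A$, one equation over $\Z$ is satisfied by all these series. To see this, apply Proposition \ref{prop:theta} with $q=t$ and algebraically independent complex constants $u_{ij}$. The resulting equation over $\Z$ holds in $\Z[u_{ij}^{\pm1}]\ps$, and hence after any specialization.

\begin{prop}\label{prop:radius}
Let $\alpha$ be the minimum of $V/A$ on $\R^g\setminus\{0\}$, and suppose that it is attained on a single line. Then $r(\Theta_{A,u})=c^\alpha$.
\end{prop}

\begin{proof}
Write $\Theta_{A,u}=\sum\theta_Nt^N$. The form $B=V-\alpha A$ is positive semidefinite, so $v_K(\theta_N)\ge\alpha N$ and $r(\Theta_{A,u})\ge c^\alpha$.

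For the converse we must rule out cancellation. The kernel of $B$ is a line $\R w$, where $A(w)=1$. Write $n=\zeta(n)w+n^\perp$, with $n^\perp$ orthogonal to $w$ for $A$. There is $\beta>0$ with $B(n)\ge\beta A(n^\perp)$ for all $n$. By Dirichlet's approximation theorem, infinitely many nonzero $n\in\Z^g$ satisfy $B(n)<\beta/9$. Fix one and put $N=A(n)$.

Suppose that $m\in\Z^g$ has $A(m)=N$ and $V(m)\le V(n)$. Then $B(m)\le B(n)$, so $A(m^\perp)$ and $A(n^\perp)$ are less than $1/9$. Changing signs, we may assume $\zeta(m),\zeta(n)\ge0$. Then
\[
(\zeta(m)-\zeta(n))^2\le|\zeta(m)^2-\zeta(n)^2|=|A(m^\perp)-A(n^\perp)|<\tfrac19 .
\]
Also $A(m^\perp-n^\perp)<4/9$. So $A(m-n)<1$, and $m=n$ because $A$ is integral.

The vectors contributing to $\theta_N$ come in pairs $\pm m$ with equal contributions, and we have shown that $\pm n$ is the only pair on which $V$ is least. Therefore
\[
v_K(\theta_N)=v_K(2)+V(n)<\alpha N+v_K(2)+\beta/9 .
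\]
This holds for infinitely many $N$, so $r(\Theta_{A,u})\le c^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For (1), let $g$ be the degree of $\alpha$. Choose a lattice of rank $g$ in $\Q(\alpha)$ and a basis of it in which $A(z)=\Tr(z^2)$ and $V(z)=\Tr(\alpha z^2)$ have integer coefficients. Let $u_{ij}$ be $p$ raised to the corresponding coefficient of $V$, so that $\Theta_{A,u}\in\Q\ps$. Since $\alpha$ is totally real, $A$ is positive definite and
\[
V(z)-\alpha A(z)=\sum_{\iota\colon\Q(\alpha)\to\R}(\iota(\alpha)-\alpha)\,\iota(z)^2 .
\]
One coefficient on the right is zero and the others are positive. Proposition \ref{prop:radius} gives the radius $p^\alpha$.

For (2), take $A=m^2+n^2$ and $V=v_p(b_1)(m^2-n^2)+2v_p(b_2)mn$. The eigenvalues of $V$ are $\pm\sqrt{v_p(b_1)^2+v_p(b_2)^2}$. They are distinct when $V\neq0$, so Proposition \ref{prop:radius} applies.
\end{proof}

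\subsection*{An explicit computation}
\begin{ex}
Let $p$ be odd. The series
\[
\Theta_{p,p}=1+2(p+p^{-1})t+2(p^2+p^{-2})t^2+2(p^4+p^{-4})t^4+2(p^7+p+p^{-1}+p^{-7})t^5+\cdots
\]
has radius $p^{-\sqrt2}$. Its coefficients of index $1,5,29,169$ come mainly from the pairs $(m,n)=\pm(0,1),\pm(1,-2),\pm(2,-5),\pm(5,-12)$, and have valuations $-1,-7,-41,-239$. The slopes $1,\frac75,\frac{41}{29},\frac{239}{169}$ are convergents of the continued fraction of $\sqrt2$.
\end{ex}

\section{Finite tropical differential bases}\label{sec:bases}

\subsection*{Linear equations}
A \emph{circuit} of a linear subspace $U\subseteq K^N$ is a nonzero linear form vanishing on $U$ whose support is minimal. Up to scalars there are finitely many. Let $L$ be an algebraically closed valued extension of $K$ with value group $\R$. We use the fact that the circuits form a tropical basis, together with the fundamental theorem of tropical geometry \cite[Sections 3.2 and 4.3]{MS}: a point of $\R^N$ which satisfies every circuit of $U$ is the valuation of a point of $U\otimes L$.

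There are infinitely many circuits to impose. We store them in successive blocks of coefficients of one series $u$, and scale each block so that it dominates the earlier ones.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
\textbf{Step 0: Notation and set-up.}
Let $U\subset K\ps$ be the space of solutions of $f$. By \eqref{eq:indicial} there is $n_0\geq\max(\sigma,0)$ such that
\begin{equation}\label{eq:rec}
f_{[n-\sigma]}=\chi(n)x_n+\sum_{j<n}\chi_{n,j}\,x_j\quad\text{with }\chi(n)\neq0,\qquad\text{for all }n>n_0 .
\end{equation}
In particular $U$ has finite dimension.

For $N\in\N$ and $Z\subseteq\{0,\dots,N\}$, let $U_{N,Z}$ be the projection of $\{y\in U\mid y_n=0\text{ for }n\in Z\}$ to the coordinates in $\{0,\dots,N\}\setminus Z$. Each circuit of $U_{N,Z}$ is obtained from a linear form in $x_0,\dots,x_N$ which vanishes on $U$, by deleting the terms indexed by $Z$. Choose one such form for every $N$, $Z$ and circuit up to scalars. List the chosen forms as $\eta_1,\eta_2,\dots$, so that each occurs infinitely often. Since $U$ is the common kernel of the $f_{[j]}$, we can write
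\[
\eta_i=\sum_{j=0}^{l_i}\beta_{ij}\,f_{[j]},\qquad\beta_{ij}\in K .
\]

\textbf{Step 1: A lower bound for tropical solutions.}
Put $\psi(n)=0$ for $n\le n_0$. For $n>n_0$, let $\psi(n)$ be the maximum of $0$ and the numbers $\psi(j)+v_K(\chi(n))-v_K(\chi_{n,j})$ for $j<n$ with $\chi_{n,j}\neq0$. Suppose that $S$ solves all $\trop(d^kf)$. By Lemma \ref{lem:taylor}, the term $\chi(n)x_n$ is never the only term of least finite value in \eqref{eq:rec}. Induction gives
\begin{equation}\label{eq:apriori}
S_n\ge C_S-\psi(n)\quad\text{for all }n,\qquad\text{where }C_S=\min(0,S_0,\dots,S_{n_0}).
\end{equation}

\textbf{Step 2: Construction of $u$.}
Put $k_0=-1$ and $k_i=k_{i-1}+l_i+1$. We define $u=\sum u_mt^m$ block by block, setting $u_{k_i-j}=\gamma_i\beta_{ij}$ for $0\le j\le l_i$, with $\gamma_i\in K^\times$ to be chosen. Then
\[
(uf)_{[k_i]}=\gamma_i\eta_i+R_i,\qquad R_i=\sum_{m\le k_{i-1}}u_m\,f_{[k_i-m]} .
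\]
The linear form $R_i=\sum_nR_{i,n}x_n$ has finitely many terms and depends only on $\gamma_1,\dots,\gamma_{i-1}$. Since $v_K$ is nontrivial, we can choose $\gamma_i$ so that
\begin{equation}\label{eq:gamma}
v_K(R_{i,n}/\gamma_i)\ge i+\psi(n)\qquad\text{for all }n .
\end{equation}
From now on, let $S$ solve $\trop(d^kf)$ and $\trop(d^k(uf))$ for all $k$.

\textbf{Step 3: $S$ satisfies every $\eta_i$.}
Suppose that some form $\eta$ of the list has a unique term of least value $\mu<\infty$ at $S$. Choose $i$ with $\eta_i=\eta$ and $i+C_S>\mu$. By \eqref{eq:apriori} and \eqref{eq:gamma}, all terms of $R_i/\gamma_i$ have value greater than $\mu$. So $\eta+R_i/\gamma_i$ also has a unique term of least value. Then $S$ does not satisfy $(uf)_{[k_i]}$, contradicting Lemma \ref{lem:taylor}.

\textbf{Step 4: $S$ lies in $\Sol(\trop[f])$.}
Given $N$, put $Z=\{n\le N\mid S_n=\infty\}$. By Step 3 the remaining coordinates of $S$ satisfy the circuits of $U_{N,Z}$. So there is a solution $y\in U\otimes L$ with $v_L(y_n)=S_n$ for all $n\le N$.

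Let $h\in[f]$ have order $\nu$. If infinitely many $S_n$ are finite, choose $N\ge\nu$ with $S_N\neq\infty$. Then $S\langle j\rangle=v(y^{(j)})$ for all $j\le\nu$, and $h(y)=0$ shows that $S$ solves $\trop(h)$. Otherwise $S_n=\infty$ for all $n$ greater than some $N_0$. The subspaces of $U\otimes L$ defined by $y_n=0$ for $N_0<n\le N$ decrease with $N$, so they stabilize. For large $N$ we therefore have $\widetilde v(y)=S$, and again $S$ solves $\trop(h)$.
\end{proof}

\subsection*{The equation $x'=x^2$}
As in \cite{FT}, we test a candidate basis on a series from which a few coefficients have been removed. The next lemma shows that nonlinear terms cannot detect the removal.

\begin{lem}\label{lem:grid}
Given $\delta$ and $D$, the following holds for all sufficiently large integers $\ell$. Let $b\ge2$, let $m_1,\dots,m_b$ be positive integers with sum at most $\delta$, and let $w\ge\ell$. Suppose that $X=\{i\in\Z^b\mid\sum_jm_ji_j=w\}$ is nonempty. Call $i\in X$ \emph{admissible} if its entries are positive, pairwise distinct and not divisible by $\ell$. Then, for every polynomial $P$ over $K$ of degree at most $D$, the function $v_K\circ P$ on $X$ attains its minimum at more than $b!$ admissible points.
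\end{lem}

\begin{proof}
There are finitely many tuples $(m_j)$, so we may fix one. The set $X$ is a coset of a fixed lattice, with basis $z_1,\dots,z_{b-1}$. Partition it into translates of the grid $\{\sum k_jz_j\mid0\le k_j\le D\}$. By Newton's interpolation formula, every value of $P$ on $X$ is a $\Z$-linear combination of its values on any one translate. So $v_K\circ P$ attains its minimum on each translate. It suffices to find more than $b!$ translates consisting of admissible points.

The constants below depend only on $(m_j)$ and $D$. For large $w$, at least $c_1w^{b-1}$ translates meet the positive orthant, with $c_1>0$, and they all lie in the box $|i_j|\le2w$. If one of them contains an inadmissible point, it meets a hyperplane $i_j=i_{j'}$, or a hyperplane $i_j=k$ where $k$ is a multiple of $\ell$ or a bounded negative integer. Since $w\ge\ell$, there are $O(w/\ell)$ such hyperplanes meeting the box. Each is transverse to $\sum m_ji_j=w$, so it contains $O(w^{b-2})$ points of $X$ in the box. Thus only $O(w^{b-1}/\ell)$ of these translates fail. For large $\ell$ at least $c_1w^{b-1}/2>b!$ remain.
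\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
\textbf{Step 0: Notation and set-up.}
Let $I=[x'-x^2]$. For $i\ge1$ put $z_i=x^{(i-1)}/(i-1)!$, and give it weight $i$. Then $z_i\equiv z_1^i$ modulo $I$, and the substitution $z_i\mapsto z_1^i$ annihilates $I$. So every $h\in I$ can be written as $\sum_{l,w}t^lh_{l,w}$, where $h_{l,w}\in K[z_1,z_2,\dots]$ is homogeneous of weight $w$ and its coefficients add up to zero.

Let $\mathcal G\subset I$ be finite, with elements of degree at most $\delta$ and order at most $\nu$. Choose a prime $\ell>\delta$ as in Lemma \ref{lem:grid}, with $D=\nu\delta$. Define $S_n=\infty$ if $\ell$ divides $n+1$, and $S_n=0$ otherwise. Call a monomial \emph{good} if it contains no $z_i$ with $\ell\mid i$. Good monomials have value $(0,0)$ at $S$, and all others have a value with positive first coordinate. In particular $S$ does not solve $\trop(z_\ell-z_1^\ell)$, so $S\notin\Sol(\trop I)$.

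Let $h$ be a derivative of any order of an element of $\mathcal G$. We will show that $S$ solves $\trop(h)$, so that $\mathcal G$ is not a basis. It suffices to prove the following: each nonzero $h_{l,w}$ has good terms, and the least valuation of their coefficients is attained twice. Indeed, the least value of a term of $h$ is attained in some $t^lh_{l,w}$, and is then attained by two different monomials.

\textbf{Step 1: The shape of $h_{l,w}$.}
By the Leibniz rule,
\[
d^k\Bigl(\phi\prod_{j=1}^mx^{(\nu_j)}\Bigr)=\sum_{k_0+\dots+k_m=k}\frac{k!}{k_0!}\,\phi^{(k_0)}\prod_{j=1}^m(i_j-1)\cdots(i_j-\nu_j)\,z_{i_j},\qquad i_j=\nu_j+k_j+1 .
\]
The product vanishes if $1\le i_j\le\nu_j$ for some $j$, and $k_0$ is determined by the weight $\sum i_j$. Hence the part of $h_{l,w}$ of degree $m$ is
\[
\sum_{i_1+\dots+i_m=w,\ i_j\ge1}P_m(i_1,\dots,i_m)\,z_{i_1}\cdots z_{i_m},
\]
for a polynomial $P_m$ of degree at most $D$, which we may take symmetric.

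Call a monomial \emph{mixed} if it involves at least two different variables. Fix exponents $m_1,\dots,m_b$ with $b\ge2$. For distinct indices $i_1,\dots,i_b$, the coefficient of $z_{i_1}^{m_1}\cdots z_{i_b}^{m_b}$ is a fixed multinomial coefficient times the value of $P_m$ at the tuple with each $i_j$ repeated $m_j$ times. At most $b!$ tuples give the same monomial. Lemma \ref{lem:grid} therefore yields:
\begin{itemize}
\item[$(*)$] If $w\ge\ell$ and $h_{l,w}$ has mixed terms, then the least valuation of a coefficient of a mixed term is attained by two good mixed terms.
\end{itemize}

\textbf{Step 2: The case $\ell\nmid w$.}
The coefficients of $h_{l,w}$ add up to zero, so their least valuation is attained at least twice. If $w<\ell$, all monomials are good and we are done. If $w>\ell$, the pure powers $z_i^m$ of weight $w$ are good. Either the least valuation is attained only by pure powers, or it is attained by a mixed term and $(*)$ applies.

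\textbf{Step 3: The case $\ell\mid w$.}
Since $\ell$ is a prime greater than $\delta$, no pure power occurring in $h_{l,w}$ is good. By $(*)$ it is enough to show that $h_{l,w}\neq0$ has a mixed term. Suppose not, and let $m\ge2$ divide $w$. The polynomial $P_m(i_1,i_2,\dots,i_2)$ vanishes at all admissible points of $i_1+(m-1)i_2=w$. By Lemma \ref{lem:grid} it vanishes at all integer points of this line, including $i_1=i_2=w/m$. So $z_{w/m}^m$ does not occur either. Hence $h_{l,w}$ is a multiple of $z_w$, and it is zero because its coefficients add up to zero. This is a contradiction.
\end{proof}

\subsection*{Conclusions and future work}
The tropical solutions of an algebraic differential equation determine its radii of convergence, but no algorithm, tropical or otherwise, recovers them exactly. Our methods leave the following questions open.
\begin{itemize}
\item Theorem \ref{thm:A} concerns the exact radius and does not exclude numerical approximation. Is the $p$-adic radius of a differentially algebraic series over $\Q$ always a computable real number? Can its logarithm to base $p$ be transcendental?
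\item The equations $f_a$ are singular at the origin. Is the radius also undecidable for nonsingular polynomial Cauchy problems with rational data?
\item Our results do not decide whether the radius of a linear equation with \emph{polynomial} coefficients over $\Q$ can be computed exactly.
\item The proof of Theorem \ref{thm:D}(1) gives no control on the convergence of $u$. Which linear equations have a finite basis with convergent coefficients?
\end{itemize}

\section*{Table of notations}
\begin{center}
\begin{tabular}{p{2.6cm}p{11cm}}
$\T$ & the tropical numbers $\R\cup\{\infty\}$\\
$v_K$, $v_p$ & the valuation of $K$, the $p$-adic valuation\\
$v$, $\widetilde v$ & the rank two valuation and the coefficientwise valuation on $K\ps$\\
$r(y)$ & the radius of convergence of $y$\\
$[f]$ & the differential ideal generated by $f$\\
$x_n$, $h_{[k]}$ & $x^{(n)}/n!$ and $(d^kh)|_{t=0}/k!$\\
$S\langle j\rangle$ & the value of $x^{(j)}$ at the tropical series $S$\\
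$\Sol(\trop I)$ & the set of tropical solutions of $I$\\
$F$, $H_a$, $\kappa_a$ & the series and constants of Theorem \ref{thm:F}\\
$\Theta_{A,u}$ & the theta series of Section \ref{sec:irr}
\end{tabular}
\end{center}

\end{document}
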